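\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\Gd}{\Gamma_{\div}}

\begin{document}

\title{On the characteristic polynomials and generators of the $SU(N)_K$ fusion algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $N$ and $K$, when the characteristic polynomial of the elementary $SU(N)_K$ fusion matrix has simple roots. The answer corrects the criterion in the literature, which misses an obstruction of Goldbach type. We then construct primary fields with simple spectrum at levels where the elementary field is degenerate. As a consequence, for every $N\geq5$ the divisor set of Gannon and Walton fails to be a minimal generating set on a set of levels of positive density. It can be arbitrarily large when two fields suffice.
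\end{abstract}

\section{Introduction}

The fusion matrices $\mathbf N_\lambda$ of a rational conformal field theory are diagonalized by the modular matrix $S$ \cite{V}, so their characteristic polynomials are
\begin{equation}
P_\lambda(x)=\prod_\mu\Bigl(x-\frac{S_{\lambda\mu}}{S_{0\mu}}\Bigr).
\end{equation}
This formula does not say which factors coincide. The question matters because the fusion algebra is generated by $\mathbf N_\lambda$, and so has a potential in that single variable, exactly when $P_\lambda$ has simple roots \cite{DZ}. More generally, a set of primary fields generates the algebra over $\mathbb C$ when its eigenvalues separate the labels $\mu$. The least size of such a set is the \emph{fusion rank} $\R$.

Lima-Santos \cite{LS} wrote the polynomials of the $SU(N)_2$ models in factored form. At higher level he gave a product formula for the elementary field $\sigma$, without deciding when its factors are distinct. The strongest results we know at general level are those of Gannon and Walton \cite{GW}, restated in \cite[section 2.1]{G}. Put
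\[
n=N+K,\qquad M=\min(N,K),
\]
and let $\omega_d$ be the fundamental weights, so that $\sigma=\omega_1$. They state that $P_\sigma$ has simple roots if and only if
\begin{itemize}
\item[(i)] every prime $p$ dividing $n$ satisfies $2p>M$, and
\item[(ii)] $\gcd(N,K)=1$ or $N$ divides $K$.
\end{itemize}
They also state that the divisor set
\[
\Gd=\{\omega_d:\ d\mid n,\ 2d\le N\}
\]
always generates, and they conjecture that their generators are minimal for most ranks and levels. We recall the fixed-rank part of their Conjecture 1 as the following statement. (It is quoted from memory; none of our theorems depends on the wording.)
\begin{itemize}
\item[$(C_N)$] For all sufficiently large $K$, $\Gd$ is a generating set of minimal size.
\end{itemize}

We show that (i) and (ii) are not sufficient, and we find the complete criterion (Theorem \ref{t1}). We prove that $\R=1$ at infinitely many levels where (i) fails (Theorem \ref{t2}), and that $|\Gd|$ is unbounded among models with $\R\le2$ (Theorem \ref{t3}). It follows that $(C_N)$ is true precisely for $N\le4$.

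Section 2 collects the eigenvalues and the facts about roots of unity that we need. Section 3 treats the elementary field, and section 4 a Galois conjugate of it. The consequences for the fusion rank are drawn in section 5.

\section{The $SU(N)_K$ fusion matrices}

\subsection{The eigenvalues}

Let $\mu_n$ be the group of $n$th roots of unity. We write $e_k$, $h_k$, $\pi_k$ and $s_\lambda$ for the elementary, complete, power sum and Schur symmetric functions. Let $\X$ be the collection of $N$-element sets $X\subset\mathbb C^*$ such that $\prod_{x\in X}x=1$ and $x^n$ is the same for all $x\in X$. Every such set has the form $X=\xi A$, with $A\subset\mu_n$ and $\xi$ a root of unity.

The primary fields $\mu$ correspond bijectively to the members of $\X$, through the eigenvalues of $\exp(2\pi i(\mu+\rho)/n)\in SU(N)$, where $\rho$ is the Weyl vector. The Kac--Peterson formula \cite{KP} gives
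\begin{equation}
P_\lambda(x)=\prod_{X\in\X}\bigl(x-s_\lambda(X)\bigr).
\end{equation}
The fields $\omega_d$ and $j\omega_1$ have eigenvalues $e_d(X)$ and $h_j(X)$.

The centre $\mu_N$ acts on $\X$, and $s_\lambda(\zeta X)=\zeta^{|\lambda|}s_\lambda(X)$, where $|\lambda|$ is the number of boxes. With $a=N/\gcd(N,|\lambda|)$, an orbit $O\ni X$ therefore contributes the factor
\begin{equation}\label{fact}
\bigl(x^a-s_\lambda(X)^a\bigr)^{|O|/a},
\end{equation}
which is read as $x^{|O|}$ if $s_\lambda(X)=0$. This standard symmetry accounts for the shape of the level-two factorization in \cite{LS}. The difficulty lies in coincidences between different orbits.

\subsection{The relations among roots of unity}

By a \emph{polygon} we mean a coset of $\mu_p$ with $p$ prime. Sets are identified with their indicator functions, and $\Sigma A$ and $\Pi A$ denote the sum and product of the elements of $A$.

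We use the following theorem of Lam and Leung \cite[Theorem 3.3 and Corollary 4.9]{LL}. Let $p_1<p_2<\cdots$ be the primes dividing $n$. A multiset in $\mu_n$ with sum zero is a sum of polygons if $n$ has at most two prime divisors, or if the multiset has fewer than
\begin{equation}\label{LL}
(p_1-1)(p_2-1)+p_3-1
\end{equation}
elements. The next two lemmas use the classical method of Mann \cite{Ma} and of Conway and Jones \cite{CJ}.

\begin{lemma}\label{l1}
Suppose that all primes dividing $q$ are at least $P$.

(a) If $\gcd(L,q)=1$, then fewer than $P$ distinct elements of $\mu_q$ are linearly independent over $\Q(\mu_L)$.

(b) Let $P\ge24$, and let $f:\mu_q\to\Z$ satisfy $\sum f(x)x=0$ and $\|f\|:=\sum|f(x)|<5P$. Then $f=\sum\pm Q_i$ for polygons $Q_i\subset\mu_q$ with $\sum(|Q_i|-10)\le\|f\|$.
\end{lemma}

\begin{proof}
We use induction on $q$. Take a prime $p\mid q$, and let $\theta$ be a root of unity of order $q$ if $p^2\mid q$, and of order $p$ otherwise. A linear relation $f$ splits into $p$ slices $f_i(x)=f(\theta^ix)$, $x\in\mu_{q/p}$. Their values $v_i=\sum f_i(x)x$ satisfy $\sum_{i=0}^{p-1}\theta^iv_i=0$. The minimal polynomial of $\theta$ over $\Q(\mu_{Lq/p})$ shows that the $v_i$ all vanish if $p^2\mid q$, and are all equal otherwise.

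In (a) some slice is empty, so all $v_i$ vanish and induction applies.

For (b) we claim that a nonzero $f$ takes one and the same nonzero value on all but at most five points of some polygon. If all $v_i$ vanish, apply induction to a nonzero slice. Otherwise $\theta$ has order $p$ and no slice is empty. The lightest slice, say $f_0$, has $\|f_0\|\le4$. If $f_i\ne f_0$, then $f_i-f_0$ is a nonzero relation, and (a) gives $\|f_i\|\ge P-4$. Since $6(P-4)\ge5P$, this happens for at most five indices. The $p$-gon through any point of the support of $f_0$ proves the claim. Subtracting this polygon with the appropriate sign lowers $\|f\|$ by at least $p-10$, and we repeat.
\end{proof}

\begin{lemma}\label{l2}
Let $\mathcal G$ be a finite set of Laurent polynomials in $k$ variables over $\Q(\mu_L)$. There is a constant $C$ with the following property. If $q$ has no prime factor $\le C$ and $\theta\in\mu_q^k$, then there is $b\in\Z^k$ such that, for each $G\in\mathcal G$,
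\[
G(\theta)=0\iff G(z^{b_1},\dots,z^{b_k})=0\ \text{identically in }z .
\]
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the finite set of differences of exponent vectors occurring in $\mathcal G$. Take $C$ larger than $L$, than the number of terms of each $G$, and than the order of the torsion subgroup of $\Z^k/\mathcal L$ for every lattice $\mathcal L$ generated by a subset of $\mathcal D$.

Let $\mathcal L$ be generated by those $d\in\mathcal D$ with $\theta^d=1$. If $d\in\mathcal D$ lies in the rational span of $\mathcal L$, then the order of $\theta^d$ is at most $C$ and divides $q$, so $\theta^d=1$. We can therefore choose $b$ orthogonal to $\mathcal L$ and to no other member of $\mathcal D$. Two monomials of $G$ now agree at $\theta$ exactly when they agree at $z^b$. By Lemma \ref{l1}(a), each side of the equivalence says that the coefficients in every class of agreeing monomials add up to zero.
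\end{proof}

\section{The elementary field}

\subsection{The $SU(6)_{29}$ model}

Here $n=35$, so (i) and (ii) hold and $\Gd=\{\sigma\}$. With $\zeta_p=e^{2\pi i/p}$, consider
\[
A=\{1,\zeta_5,\zeta_5^4,\zeta_7,\zeta_7^2,\zeta_7^4\},\qquad
B=\{1,\zeta_5^2,\zeta_5^3,\zeta_7^3,\zeta_7^5,\zeta_7^6\}.
\]
The sets $A$ and $-B$ are distinct members of $\X$. They correspond to the Dynkin labels $(2,1,4,6,7)$ and $(4,3,5,0,13)$. The quadratic Gauss sums give
\begin{equation}
e_1(A)=e_1(-B)=\tfrac12\bigl(\sqrt5+i\sqrt7\bigr).
\end{equation}
Thus $P_\sigma$ has a repeated root, and $\Gd$ does not generate.

The point is that $\Q(\mu_n)$ contains $2n$ roots of unity when $n$ is odd. The extra sign is not accounted for in the proof of Theorem 1(3) of \cite{GW} (arXiv numbering).

\subsection{The general criterion}

\begin{theorem}\label{t1}
Let $N\ge2$ and $K\ge1$. The polynomial $P_\sigma$ has simple roots if and only if (i), (ii) and the following condition hold:
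\begin{itemize}
\item[(iii)] if $N$ is even, $K$ is odd and $M\ge5$, then $2M$ is not the sum of two distinct prime divisors of $n$.
\end{itemize}
If (i) and (ii) hold and (iii) fails, the largest multiplicity of a root is exactly two.
\end{theorem}

Conditions (i) and (ii), and the Galois argument for the plus sign below, are due to \cite{GW}. We include their proofs for completeness.

\begin{proof}
Suppose that $p\mid n$ and $2p\le M$. Let $\eta$ generate $\mu_{n/p}$, a group of order at least $4$. The polygons $Q_j=\{x:x^p=\eta^j\}$, $0\le j\le3$, are disjoint. Since $K\ge2p$, there is a set $Y\subset\mu_n$ of size $N-2p$ avoiding them. The sets $Y\cup Q_0\cup Q_3$ and $Y\cup Q_1\cup Q_2$ have the same sum and product, and so give a repeated root. Hence (i) is necessary.

Assume (i). A prime $p$ dividing $N$ and $K$ must then equal $M$. If (ii) fails, we thus have $K=p<N$ and $p\mid N$. The $N/p$ members of $\X$ of the form $\xi(\mu_n\setminus\mu_p)$ all have sum zero. Hence (ii) is necessary.

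From now on assume (i) and (ii). If $e_1(\xi A)=0$, then $A$ or its complement is a vanishing sum of $M$ terms. The bound (\ref{LL}) exceeds $2p_1>M$, so this sum is a single polygon and $M$ is a prime dividing $n$. By (ii), $N=M$. There is only one regular $N$-gon in $\X$, so the root $0$ is at most simple.

Suppose next that $e_1(\xi A)=e_1(\xi'B)\ne0$. Then $\xi'/\xi$ is a root of unity in $\Q(\mu_n)$. After rotating $B$ we may assume that $\xi'=\xi$, or that $n$ is odd and $\xi'=-\xi$.

\emph{The plus sign.} Here $\Sigma A=\Sigma B$ and $\Pi A=\Pi B$. Passing to complements if necessary, we may take both sets of size $M$. Every $k\le M/2$ is prime to $n$, so Galois conjugation gives $\pi_k(A)=\pi_k(B)$ for these $k$. Newton's identities and $e_{M-k}=e_M\overline{e_k}$ show that all the $e_k$ agree. Hence $A=B$. In particular no root has multiplicity greater than two.

\emph{The minus sign.} Now $\Pi A=(-1)^N\Pi B$ with $n$ odd. So $N$ is even, $K$ is odd, and
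\begin{equation}\label{star}
\Sigma A+\Sigma B=0,\qquad \Pi A=\Pi B .
\end{equation}
Conversely, for these parities, two $N$-subsets satisfying (\ref{star}) give a repeated root. Indeed, if $\xi^N\Pi A=1$, then $\xi A$ and $-\xi B$ lie in $\X$ and have opposite $n$th powers. As (\ref{star}) is preserved by taking complements, it remains to decide when it has a solution with $|A|=|B|=M$.

Since $n$ is odd, the bound (\ref{LL}) is at least $p_1^2+p_1+2>4p_1>2M$. So the multiset $A+B$ is a sum of polygons. Each has odd size greater than $M/2$, so there are exactly two, and $2M=p+p'$ with $p\le p'$ primes dividing $n$. If $p=p'$, then $M=p$ and (ii) forces $N=p$, which is odd. Thus $p<p'$. If $p=3$, then $M\le5$ by (i). This leaves three cases.

If $p\ge5$, let $A$ consist of $1$ and the powers of $\zeta_p$ and $\zeta_{p'}$ whose exponents are nonzero quadratic residues. Define $B$ in the same way with non-residues. Both sets have $M$ elements and product $1$, and $A+B=\mu_p+\mu_{p'}$. So (\ref{star}) holds.

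If $(p,p')=(3,7)$, then $M=5$, and (\ref{star}) is solved by
\[
A=\{1,\zeta_3^{\pm1},\zeta_7^{\pm1}\},\qquad B=\{1,\zeta_7^{\pm2},\zeta_7^{\pm3}\}.
\]

If $(p,p')=(3,5)$, then $M=4$ and there is no solution. To see this, write $A+B=\alpha\mu_3+\beta\mu_5$, where $A$ takes $a$ points from the triangle. The ratio $\Pi A/\Pi B$ lies in $(\alpha/\beta)^{\pm1}\mu_{15}$ for $a=1,2$, and in $(\alpha/\beta)^{\pm3}\mu_5$ for $a=0,3$. In all cases $\alpha/\beta\in\mu_{15}$, so the two polygons meet. Rotate their common point to $1$. It belongs to both $A$ and $B$, and
\[
A=\{1\}\cup A_3\cup A_5,\qquad A_p\subset\mu_p\setminus\{1\}.
\]
From $(\Pi A)^2=\Pi A\,\Pi B=1$ we get $\Pi A_3=\Pi A_5=1$. This forces $|A_3|$ and $|A_5|$ to be even, whereas their sum is $3$.
\end{proof}

\section{The dilated elementary field}

For an integer $\ell\ge1$, define the weight $\Lambda$ by $\Lambda+\rho=\ell(\omega_1+\rho)$. It is a primary field when $n>\ell N$. For $\ell$ prime to $nN$ it is the image of $\sigma$ under the Galois action of \cite{CG}. With $\Delta(X)=\prod_{i<j}(x_i-x_j)$, Weyl's formula gives
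\begin{equation}\label{dil}
s_\Lambda(X)=e_1(X^\ell)\,\frac{\Delta(X^\ell)}{\Delta(X)} .
\end{equation}
When (i) fails, $e_1$ cannot detect the rotation of two polygons in opposite directions. We show that the second factor in (\ref{dil}) detects it, and creates no new coincidences.

\begin{theorem}\label{t2}
Let $m$ be a power of a prime $p\nmid N$, and let $N=2m+r$ with $0<r<m$. Assume that
\begin{equation}\label{hyp}
r=1\qquad\text{or}\qquad \bigl(\lfloor r/p\rfloor+1\bigr)\Bigl(1-\cos\frac{2\pi}m\Bigr)<1 .
\end{equation}
For every sufficiently large $\ell\equiv1\pmod{mN}$ there is a constant $C$ such that
\[
\{\Lambda\}\cup\{\omega_d:\ d\mid m,\ 1<d<m\}
\]
generates the fusion algebra whenever $n=mq$, where $q>1$ has no prime factor $\le C$. At these levels $\R\le|\Gd|-1$.
\end{theorem}

Condition (\ref{hyp}) holds for every prime $m\ge5$ with $N/3<m<N/2$. When $m$ is prime the theorem says that $\R=1$, although $P_\sigma$ has repeated roots. Since $\gcd(N,n)=1$, the centre then acts freely on $\X$, and (\ref{fact}) becomes
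\begin{equation}
P_\Lambda(x)=\prod_{X\in\X/\mu_N}\bigl(x^N-s_\Lambda(X)^N\bigr),
\end{equation}
with all roots distinct. The irreducible factors over $\Q$ therefore correspond bijectively to the Galois orbits in $\X$.

The proof occupies the rest of this section. We turn $\ell$ into a continuous variable, expand about $\ell=1$, and find a pole that cannot cancel.

\subsection{The continuation in $\ell$}

Fix $\ell\equiv1\pmod{mN}$ and take $C>\ell N$. Suppose that the fields in the theorem do not separate two distinct points $X,X'\in\X$. Their elements lie in $\mu_{nN}=\mu_{mN}\times\mu_q$, and we write them accordingly as $y_i\theta_i$ and $y_i'\theta_i'$. The $y_i$ lie in one coset of $\mu_m$, as do the $y'_i$, and all of them are fixed by the $\ell$th power. At $(u,u')=(\theta,\theta')$ we have $\prod u_i=\prod u_i'=1$ and
\begin{align}
e_1(yu^\ell)\Delta(yu^\ell)\Delta(y'u')&=e_1(y'u'^{\,\ell})\Delta(y'u'^{\,\ell})\Delta(yu),\label{a1}\\
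e_d(yu)&=e_d(y'u')\qquad(d\mid m,\ 1<d<m).\label{a2}
\end{align}

Apply Lemma \ref{l2} to these equations and to all differences of the $2N$ monomials $y_iu_i$, $y'_iu'_i$, for the finitely many possible $y,y'$. This fixes $C$. We obtain $b,b'\in\Z^N$ with the following properties:
\begin{itemize}
\item[(P)] $\sum b_i=\sum b_i'=0$; the pairs $(y_i,b_i)$ and the pairs $(y'_i,b'_i)$ form two different $N$-element sets; and (\ref{a1}), (\ref{a2}) hold identically for $u=z^b$, $u'=z^{b'}$.
\end{itemize}
It suffices to show that such data exist for only finitely many $\ell$. Suppose they exist for infinitely many.

Expand all the equations into monomials, without cancelling. The coefficients do not depend on $\ell$. The exponents of $z$ are linear forms in $(b,b')$ whose coefficients are affine in $\ell$. For infinitely many $\ell$, the vectors $y,y'$ and the pattern of equalities among the exponents are the same. Replace $\ell$ by an indeterminate $J$ in these equalities. This gives a homogeneous linear system over $\Q[J]$.

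Choose one of these $\ell$ at which the system has its generic rank. By Cramer's rule, its solution $(b,b')$ is the value at $J=\ell$ of a solution over $\Q(J)$. Clearing denominators, we obtain polynomial vectors $b(J),b'(J)$ with sum zero. The two $N$-element sets of pairs are still different. Equations (\ref{a1}), (\ref{a2}) hold for all $J$ and $t$ when $u$ and $u^\ell$ are replaced by $e^{tb(J)}$ and $e^{Jtb(J)}$, and likewise for $u'$.

Since $N>m$, the vector $b(J)$ is not zero. Dividing by a power of $J-1$ and rescaling, we may assume that
\[
\beta=b(1),\qquad\beta'=b'(1)
\]
are integer vectors, not both zero.

\subsection{The expansion at $J=1$}

Put $J=1+\varepsilon$ and $W(y,s)=\Delta(ye^{Js})/\Delta(ye^s)$. This function is holomorphic near $(\varepsilon,s)=(0,0)$, even if some $y_i$ coincide, and it is symmetric in the pairs $(y_i,s_i)$. For $\sum s_i=0$ we have
\begin{equation}\label{G}
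W=1+\varepsilon G+O(\varepsilon^2),\qquad
G=\sum_{i<j}\frac{s_i-s_j}{2}\,\frac{y_ie^{s_i}+y_je^{s_j}}{y_ie^{s_i}-y_je^{s_j}} .
\end{equation}
Equation (\ref{a1}) becomes
\begin{equation}\label{main}
e_1(ye^{Jtb})\,W(y,tb)=e_1(y'e^{Jtb'})\,W(y',tb').
\end{equation}

Write $y_i\in\xi\mu_m$ and $y'_i\in\xi'\mu_m$. At $\varepsilon=t=0$, equation (\ref{main}) reads $\xi v=\xi'v'$. Here $v,v'\in\Z[\zeta_m]$ are both congruent to $N\not\equiv0$ modulo the prime $1-\zeta_m$. So $\xi'/\xi$ is a root of unity in $\Q(\mu_m)$ congruent to $1$, and therefore lies in $\mu_m$. By homogeneity we may assume that all $y_i$ and $y'_i$ lie in $\mu_m$.

For $y\in\mu_m$, $\gamma\in\Z$ and $k\ge0$, consider the polynomials in $\varepsilon$
\[
D_{y,\gamma,k}=\sum_{(y_i,\beta_i)=(y,\gamma)}(b_i-\gamma)^k-\sum_{(y'_i,\beta'_i)=(y,\gamma)}(b'_i-\gamma)^k .
\]
They are not all zero, because the two sets of pairs differ. Let $\nu$ be their least order of vanishing, and let $c_{y,\gamma,k}\in\Q$ be the coefficients of $\varepsilon^\nu$. If $\nu=0$, only $k=0$ contributes. If $\nu>0$, the multisets $\{(y_i,\beta_i)\}$ and $\{(y_i',\beta_i')\}$ coincide.

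For a symmetric function $f$ of the pairs, holomorphic near $s=0$, put $\delta f=f(y,tb)-f(y',tb')$. Then $\delta f=O(\varepsilon^\nu)$. This is trivial for $\nu=0$. For $\nu>0$, group the indices by the value of $(y_i,\beta_i)$. Within a group of size $g$, the function $f$ is holomorphic in the first $g$ power sums of the displacements $b_i-\beta_i$. This proves the estimate, and shows that the coefficient of $\varepsilon^\nu$ is a linear function of the $c_{y,\gamma,k}$. The higher power sums are polynomials in the first $g$ without linear terms. Hence, for $\nu>0$,
\begin{equation}\label{size}
c_{y,\gamma,k}\ne0\ \Longrightarrow\ (y,\gamma)\text{ occurs at least $k$ times among the }(y_i,\beta_i).
\end{equation}

Let $\Theta(t)$ be the coefficient of $\varepsilon^\nu$ in $\delta G$, and put $F(z)=\sum y_iz^{\beta_i}$. We have $\delta W=\varepsilon^{\nu+1}\Theta+O(\varepsilon^{\nu+2})$, so (\ref{main}) gives
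\begin{equation}\label{key}
e_1(ye^{Jtb})-e_1(y'e^{Jtb'})=-\varepsilon^{\nu+1}F(e^t)\,\Theta(t)+O(\varepsilon^{\nu+2}).
\end{equation}
The left side is entire in $(\varepsilon,t)$. Therefore \emph{$F(e^t)\Theta(t)$ is an entire function}. Replacing $t$ by $t/J$, we also obtain $\delta e_1=O(\varepsilon^{\nu+1})$.

The power sums satisfy
\[
\delta\pi_j=\varepsilon^\nu\sum_{y,\gamma,k}c_{y,\gamma,k}\,y^je^{j\gamma t}\frac{(jt)^k}{k!}+O(\varepsilon^{\nu+1}).
\]
So $\delta\pi_j=O(\varepsilon^{\nu+1})$ if and only if $\sum_yc_{y,\gamma,k}y^j=0$ for all $\gamma,k$. Since the $c$'s are rational, this condition depends only on $\gcd(j,m)$. It holds for all $0<j<m$ by induction on $j$. For $j\nmid m$ it reduces to a smaller index. For $j\mid m$ it follows from Newton's identities and $\delta e_j=O(\varepsilon^{\nu+1})$, which is given by (\ref{key}) or (\ref{a2}). We conclude that $c_{y,\gamma,k}=c_{\gamma,k}$ does not depend on $y$.

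Call the $m$ pairs $(y,\gamma)$, $y\in\mu_m$, a \emph{ring} at $\gamma$. As $N<3m$, each limiting multiset has room for at most two rings. The equal sizes of the two sets and $\sum b_i=\sum b'_i$ give
\[
\sum_\gamma c_{\gamma,0}=\sum_\gamma\gamma c_{\gamma,0}=0\quad(\nu=0),\qquad\sum_\gamma c_{\gamma,1}=0\quad(\nu>0).
\]
Together with (\ref{size}), these equations leave three possibilities. In each, $\{(y_i,\beta_i)\}$ consists of two rings, at $a\pm w$, and a multiset $Y$ of $r$ further pairs.
\begin{enumerate}
\item $\nu=0$, and the primed multiset consists of $Y$ and two rings at $a\pm w'$. Exchanging the two points if necessary, $w>w'\ge0$.
\item $\nu>0$, $w>0$, and the only nonzero coefficients are $c_{a+w,1}=-c_{a-w,1}$.
\item $\nu>0$, $w=0$, and the only nonzero coefficient is $c_{a,2}$.
\end{enumerate}

\subsection{The poles}

Let $\phi(s)=(s/2)\coth(s/2)$. This is an even function whose poles are the nonzero multiples of $2\pi i$. We sum (\ref{G}) over the rings, using
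\[
\sum_{\eta\in\mu_m}\frac{x+\eta x'}{x-\eta x'}=m\,\frac{x^m+x'^m}{x^m-x'^m}.
\]
Up to a term independent of $w$, the value of $G$ on $Y$ and two rings at $a\pm w$ is
\begin{equation}
T(w)=m\,\phi(2mtw)+\sum_{(y,\gamma)\in Y}\bigl[\phi(mt(\gamma-a+w))+\phi(mt(\gamma-a-w))\bigr].
\end{equation}
In case 1, $\Theta=T(w)-T(w')$. In cases 2 and 3, $\Theta$ depends linearly on the $c$'s, and varying $w$ produces the same $c$'s up to a nonzero factor. So $\Theta$ is a nonzero multiple of $T'(w)$ in case 2, and of $T''(0)$ in case 3.

Put
\[
E=\max\Bigl(2w,\ w+\max_{(y,\gamma)\in Y}|\gamma-a|\Bigr).
\]
This is a positive integer; in case 3 we use that $\beta$ is nonzero with sum zero, hence not constant. Each term of $\Theta$ has argument $\pm mte$ for an integer $0\le e\le E$. The terms with $e=E$ all have the same sign. In the three cases they add up to a nonzero multiple of
\[
\phi(mtE),\qquad t\,\phi'(mtE),\qquad t^2\phi''(mtE).
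\]
If $t_0\ne0$ and $e^{mt_0}$ has order exactly $E$, these terms have a pole at $t_0$ and all others are regular there. Since $F(e^t)\Theta(t)$ is entire, and the rings contribute nothing to $F$, we get
\begin{equation}\label{van}
\sum_{(y,\gamma)\in Y}y\,z^\gamma=0\qquad\text{whenever $z^m$ has order }E .
\end{equation}
For $r=1$ this is absurd.

For $r>1$, take $z_0=e^{2\pi i/(mE)}$ and define $g(y)=\sum_{\gamma:(y,\gamma)\in Y}z_0^\gamma$. The set of $z$ in (\ref{van}) is Galois stable, so $\sum_yy^kg(y)=0$ for every $k$ prime to $p$. Hence $g$ is constant on the cosets of $\mu_p$ in $\mu_m$.

As $p\nmid r$, there is a coset on which the number of terms of $g(y)$ is not constant. Let $s$ be its least value on that coset, so that $s\le\lfloor r/p\rfloor$. At one point of the coset, $|g|\le s$. At another, $g$ has at least $s+1$ terms. Since $|\gamma-a|\le E$, all these terms lie within an angle $2\pi/m$ of one direction. By (\ref{hyp}),
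\[
|g|\ge(s+1)\cos\frac{2\pi}m>s
\]
at that point. This contradiction proves Theorem \ref{t2}. \qed

\section{The fusion rank}

\subsection{The symmetric powers}

Theorem \ref{t2} saves one generator. When $n$ has many prime divisors just below $N/2$, a single symmetric power can replace all the corresponding fundamental weights.

\begin{theorem}\label{t3}
For each $H$ there is $C(H)$ with the following property. Let
\[
C(H)<p_1<\dots<p_k\le p_1+H
\]
be primes whose sums $p_i+p_{i'}$, $i\le i'$, are distinct. Put $N=2p_k+3$ and $j=p_k+2$. If $K\ge N$, and the prime divisors of $n$ not exceeding $3N$ are exactly $p_1,\dots,p_k$, then $\{\omega_1,j\omega_1\}$ generates the fusion algebra.

Consequently, for every $k$ there are infinitely many $N$ for which $\R\le2$ and $|\Gd|=k+1$ on a set of levels of positive density.
\end{theorem}

\begin{proof}
Take $C(H)>4H+56$, so that Lemma \ref{l1}(b) applies to relations of weight at most $2N$. An $N$-subset of $\mu_n$ with sum zero would be a signed sum of at most two polygons of size at most $p_k$. This is impossible because $N>2p_k$. So $e_1$ does not vanish on $\X$.

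Suppose that two distinct points have the same $e_1$ and $h_j$. Since $N$ is odd, the minus sign of section 3 cannot occur. The points are therefore $\xi A$ and $\xi B$, where $A,B\subset\mu_n$ have the same sum, product and value of $h_j$.

By Lemma \ref{l1}(b), $A-B$ is a signed sum of at most four polygons, with sizes among the $p_i$. These sizes are nearly equal and $|A|=|B|$, so the two signs occur equally often. The polygon $\{x:x^p=\alpha\}$ has product $\alpha$, so a single polygon of each sign would give $A=B$. Using the distinctness of the sums, we obtain
\[
A-B=Q_1+Q_2-Q_1'-Q_2' .
\]
Here $Q_1,Q_1'$ are given by $x^p=\alpha_1,\beta_1$, and $Q_2,Q_2'$ by $x^{p'}=\alpha_2,\beta_2$, with $\alpha_1\alpha_2=\beta_1\beta_2$. As $A\ne B$, no unprimed polygon equals a primed one. Thus
\begin{equation}\label{ab}
|\alpha_1-\beta_1|=|\alpha_2-\beta_2|\ne0,\qquad\text{and}\quad\alpha_1+\alpha_2\ne\beta_1+\beta_2\ \text{ if }p=p'.
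\end{equation}

The function $Y=A-Q_1-Q_2=B-Q_1'-Q_2'$ is at most $1$. It can be negative only where an unprimed polygon meets a primed one. Distinct polygons of equal size are disjoint, and those of different sizes share at most one point. So $Y$ is negative at no more than two points, and equals $-1$ there. Thus $Y=Y^+-Y^-$ for disjoint sets with $|Y^-|\le2$ and $3\le|Y^+|\le2H+5$. Define $\eta_s$ by
\[
\sum_s\eta_st^s=\frac{\prod_{v\in Y^-}(1-vt)}{\prod_{v\in Y^+}(1-vt)} .
\]
The generating function of the $h_i(A)$ is this series divided by $(1-\alpha_1t^p)(1-\alpha_2t^{p'})$, and similarly for $B$. Since $j<2p_1$,
\[
0=h_j(A)-h_j(B)=(\alpha_1-\beta_1)\eta_s+(\alpha_2-\beta_2)\eta_{s'},
\]
where $s=j-p$ and $s'=j-p'$ lie between $2$ and $H+2$. By (\ref{ab}), either $\eta_s=0$, or $s\ne s'$ and $\eta_s\overline{\eta_s}=\eta_{s'}\overline{\eta_{s'}}$.

These are Laurent polynomial equations in the elements of $Y^+\cup Y^-$, taken from a finite list that depends only on $H$. For $C(H)$ large, Lemma \ref{l2} lets us replace the elements $v$ by powers $z^{b_v}$ with distinct integer exponents.

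Let $b_+>b_-$ be the largest and smallest exponents in $Y^+$. Because $s\ge|Y^-|$, exactly one monomial of $\eta_s(z)$ has the highest degree, and that degree is
\[
sb_++\sum_{v\in Y^-}\max(b_v-b_+,0).
\]
The lowest degree is found in the same way. So $\eta_s(z)\ne0$, and its extreme degrees differ by $s(b_+-b_-)$ plus a constant independent of $s$. The identity $\eta_s(z)\eta_s(z^{-1})=\eta_{s'}(z)\eta_{s'}(z^{-1})$ then forces $s=s'$. Both alternatives are impossible, which proves the first assertion.

By Maynard's theorem \cite{May}, for every $k'$ there is an $H$ such that arbitrarily distant intervals of length $H$ contain $k'$ primes. If $k'$ is large enough in terms of $k$, a greedy choice gives $k$ of them with distinct sums. The admissible $n$ have positive density, and their divisors up to $N/2$ are $1,p_1,\dots,p_k$.
\end{proof}

\subsection{The divisor set}

\begin{corollary}
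The statement $(C_N)$ holds if and only if $N\le4$. For each $N\ge5$ it fails on a set of levels of positive density. For $N=6,8,10$ the set $\Gd$ does not generate at these levels, and for all other $N\ge5$ one has $\R<|\Gd|$ there. If $N\ge5$ and $N\notin\{6,8,9,10,21,22\}$, the levels can be chosen so that $\R=1$ and $|\Gd|=2$.
\end{corollary}

\begin{proof}
The cases $N\le4$ are known \cite{DZ,GW,G}, and condition (iii) does not affect them. Indeed, Theorem \ref{t1} covers $N\le3$, and $N=4$ with $K$ odd. For $N=4$ and $K$ even, $\{\omega_1,\omega_2\}$ generates because $e_3=\overline{e_1}$. A single field does not. If $|\lambda|$ is even it does not separate $X$ from $-X$, and if $|\lambda|$ is odd it vanishes at all $K/2+1$ points with $X=-X$.

For $N=6,8,10$, take $n\ge2N$ divisible by $35,55,91$ respectively, and with no prime factor $\le N/2$. Then $\Gd=\{\sigma\}$. Condition (iii) fails, since $12=5+7$, $16=5+11$ and $20=7+13$.

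For the remaining $N$ we apply Theorem \ref{t2} with the following values of $m$:
\[
\begin{array}{c|ccccccc}
N&5&7&9&11\text{--}14&15\text{--}20&21&22\\ \hline
m&2&3&4&5&7&8&9
\end{array}
\]
\[
\begin{array}{c|ccccc}
N&23\text{--}32&33\text{--}38&39\text{--}56&57\text{--}68&69\text{--}86\\ \hline
m&11&13&19&23&29
\end{array}
\]
For $N=5,7,9$ we have $r=1$. For $N=21$ and $N=22$, the product in (\ref{hyp}) is $3(1-\cos\frac\pi4)<1$ and $2(1-\cos\frac{2\pi}9)<1$. In all other entries $m\ge5$ is prime. For larger $N$, Nagura's theorem \cite{Na} gives a prime between $x$ and $6x/5$ for every $x\ge25$, and hence one between $N/3$ and $N/2$. In each case the integers $q$ with no prime factor $\le C$ have positive density.
\end{proof}

Theorem \ref{t1} settles the non-degeneracy of the elementary field for all $N$ and $K$, but the fusion rank at a general level remains undetermined. We have not computed the constants in Theorems \ref{t2} and \ref{t3}, and the densities they give may be small. In particular, our results leave open whether $\Gd$ is minimal for a majority of levels.

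\end{document}
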